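\documentclass[12pt]{article}
\usepackage[authoryear]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\EP}{\mathbb{P}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\Trn}{\mathrm{Trn}}
\newcommand{\hD}{\hat\Delta}
\newcommand{\hl}{\hat\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Sharp Threshold for Cross-validated Matrix Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nuclear norm matrix completion is commonly tuned by $K$-fold cross-validation and then refitted on all observed entries. We show that the validity of this procedure depends on the factor $c$ by which the selected penalty is multiplied before refitting, and that the threshold is $\sqrt{K/(K-1)}$. Below it, and in particular when the penalty is reused unchanged, the estimate is inconsistent even for matrices of rank one. Above it, we obtain the exact asymptotic error under strong factors. For the entrywise constrained estimator we prove the minimax rate, with no logarithmic loss, whenever the sampling fraction is much larger than $\sqrt{r/n}$, where $r$ is the rank and $n$ the dimension. A scale-free screening step extends this guarantee to all sampling fractions much larger than $(r+\log n)/n$.
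\end{abstract}

\section{Background}

Matrix completion is the recovery of a low-rank matrix $M\in\mathbb R^{m\times n}$ from noisy observations of some of its entries. We consider the model $Y=M+\sigma G$, where $G$ has independent standard Gaussian entries. The entries of $Y$ are observed on a set $\Omega$ that contains each position with probability $p$, independently of the other positions and of $G$. The standard convex estimator based on a set $T$ of positions is
\begin{align}
\hat B(\lambda;T)\in\mathop{\rm arg\,min}_{\|B\|_\infty\le a}\ \frac12\|P_T(Y-B)\|_F^2+\lambda\|B\|_*,\label{est}
\end{align}
where $P_T$ sets the entries outside $T$ to zero. With $a=\infty$ this is the Soft-Impute estimator of \citet{MHT}. A finite $a$ gives the constrained version studied by \citet{NW} and \citet{K14}.

Much is known when $\lambda$ is prescribed by theory. Error bounds that are optimal up to a logarithm were obtained by \citet{KLT}, \citet{NW} and \citet{K14}. The logarithm was removed by \citet{K15} for a thresholding algorithm, and by \citet{CCFMY} for Soft-Impute with incoherent, well-conditioned matrices of bounded rank. These results take $\lambda$ to be a sufficiently large multiple of the noise level. Square-root variants \citep{K14,YM} do not need $\sigma$, but they too use a prescribed penalty. In applications, $\lambda$ is usually chosen by holding out entries; see, for example, \citet{ABDIK}.

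To our knowledge, it has remained open whether \eqref{est}, tuned by $K$-fold cross-validation and refitted, is rate optimal or even consistent. The closest results concern other procedures. \citet{CLC} proved nearly optimal rates for the cross-validated lasso. \citet{CC} analyzed a modified form of cross-validation for fully observed signals, which covers singular value thresholding. \citet{OP} and \citet{LLZ} used held-out entries to choose a rank. The difficulty lies in the refit. Validation errors certify the $K$ training fits, but the reported estimate is computed from different data, at a penalty that may be far smaller than existing bounds allow.

We answer the question in three steps. First, we locate the penalty that cross-validation selects and identify a sharp threshold for its transfer to the full data. Reusing it unchanged gives an inconsistent estimate. Second, above the threshold we prove the minimax rate, without conditions on the singular values or singular vectors of $M$, provided $p\gg\sqrt{r/n}$. Third, we treat sparser sampling by adding a screening step. We do not determine the behavior of unscreened cross-validation in that sparser range.

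We write $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_\infty$ for the spectral, Frobenius, nuclear and entrywise maximum norms, and $s_j(\cdot)$ for the $j$th largest singular value. Throughout, $m\le n$, $n\to\infty$, $m/n\to\beta\in(0,1]$, and $K\ge2$ is fixed. Other quantities may vary with $n$ unless declared fixed. ``With high probability'' means with probability tending to one. The letter $C$ denotes constants that depend only on fixed quantities. Finally, $\mu$ is the Mar\v{c}enko--Pastur law for singular values, with density $\{(s_+^2-s^2)(s^2-s_-^2)\}^{1/2}/(\pi\beta s)$ on $[s_-,s_+]$, where $s_\pm=1\pm\sqrt\beta$.

\section{The Refitting Threshold}

Given a finite grid $\Lambda\subset(0,\infty)$ and a fixed factor $c>0$, the procedure is as follows.
\begin{enumerate}
\item Assign each observed position independently and uniformly to one of the folds $\Omega_1,\dots,\Omega_K$, and put $T_k=\Omega\setminus\Omega_k$.
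\item Choose $\hl\in\Lambda$ to minimize
\[
\CV(\lambda)=\sum_{k=1}^K\|P_{\Omega_k}\{Y-\hat B(\lambda;T_k)\}\|_F^2 .
\]
\item Report $\hat M=\hat B(c\hl;\Omega)$.
\end{enumerate}
If \eqref{est} has several solutions, any measurable choice based on the data in $T$ is allowed. Reusing the penalty corresponds to $c=1$. Dividing the squared loss in \eqref{est} by the expected number of entries in use, and then reusing the penalty, corresponds to $c=K/(K-1)$.

Each training set samples positions at rate $q=p(K-1)/K$. Define
\begin{align}
\lambda_q=\sigma\sqrt q\,(\sqrt m+\sqrt n),\qquad c_*=\lambda_p/\lambda_q=\sqrt{K/(K-1)}.
\end{align}
To first order, $\lambda_q$ is the spectral norm of the noise on a training set. We assume that the grid is deterministic, that $\log|\Lambda|=o(n)$, and that for any fixed $1<t<t'$ it eventually meets $[t\lambda_q,t'\lambda_q]$. For instance, $\{(1+n^{-1/2})^j:|j|\le n\}$ qualifies in all our results as long as $|\log\sigma|=o(\sqrt n)$.

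\begin{theorem}\label{th:sharp}
Let $a=\infty$, and fix $p\in(0,1)$, $r\ge1$ and $L>0$. Suppose that $M$ has rank $r$, $\|M\|_\infty\le L\sigma$ and $s_r(M)\ge\sigma\sqrt{mn}/L$. Then $\hl/\lambda_q\to1$ in probability, and the following hold.
\begin{enumerate}
\item[(a)] If $c<c_*$, there is a constant $\delta>0$ such that, with high probability,
\[
\|P_{\Omega^c}(\hat M-M)\|_F^2\ge\delta\sigma^2mn .
\]
\item[(b)] If $c>c_*$, then
\[
\|\hat M-M\|_F^2=\{1+o_P(1)\}\,\frac{\sigma^2r}{p}\Big\{m+n+\frac{c^2}{c_*^2}(\sqrt m+\sqrt n)^2\Big\}.
\]
\end{enumerate}
Part (a) also holds for finite $a\ge a_0\sigma$, where $a_0$ is a sufficiently large constant.
\end{theorem}

Since $1<c_*<K/(K-1)$, the two natural conventions lie on opposite sides of the threshold for every $K$. With $c=1$ the mean squared error on the missing entries stays bounded away from zero. With $c=K/(K-1)$ it is of order $\sigma^2/n$. The reason is that cross-validation lowers the penalty until it reaches the edge of the noise spectrum of a training set. The full sample has a higher edge, so the same penalty lets a positive fraction of its noise directions through. For fully observed matrices, the optimality of soft thresholding at the edge is due to \citet{GD}.

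\section{Minimax Optimality above the Threshold}

We now let the rank grow and the sampling fraction shrink, and we drop the condition on the singular values. For finite $a$, define
\[
\mathcal M(r,a)=\{M\in\mathbb R^{m\times n}:\mathrm{rank}(M)\le r,\ \|M\|_\infty\le a/2\},\qquad r\ge1 .
\]

\begin{theorem}\label{th:rate}
Fix $c>c_*$. There are constants $a_0$ and $C$, depending only on $K$, $c$ and $\beta$, with the following property. If $a_0\sigma\le a<\infty$ and
\begin{align}
\frac{a^2r}{\sigma^2np^2}\to0,\label{dense}
\end{align}
then
\begin{align}
\sup_{M\in\mathcal M(r,a)}\EP\big(\|\hat M-M\|_F^2>Ca^2rn/p\big)\to0 .\label{rate}
\end{align}
\end{theorem}

When $a$ is of the same order as $\sigma$, this is the minimax rate $\sigma^2rn/p$ \citep{KLT,K15}. Theorem~\ref{th:sharp}(a) shows that $c_*$ cannot be lowered. Apart from the grid conditions above, the candidates are unrestricted, so they may include values at which the training data are almost interpolated.

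The main work is to show that such small penalties are rejected. It is not enough that they fit the training noise, because a fit could do so while leaving the held-out entries accurate. Lemma~\ref{lem:below} shows that nuclear norm fits cannot behave this way. Below the edge, squared error of order at least $\sigma^2mnp$ spills onto positions outside the training set. Condition \eqref{dense} says that this amount exceeds the target rate.

\section{Scale-free Screening for Sparse Sampling}

When \eqref{dense} fails, the spill guaranteed by Lemma~\ref{lem:below} may be too small to show in the validation error. Overfitting is still visible in the training error
\[
\Trn(\lambda)=\frac1{K-1}\sum_{k=1}^K\|P_{T_k}\{Y-\hat B(\lambda;T_k)\}\|_F^2 .
\]
Training errors were used for a scale-free correction of cross-validation by \citet{ST}. Here we use them to screen the grid. In step 2, minimize $\CV$ only over
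\begin{align}
\Lambda_\eta=\{\lambda\in\Lambda:\Trn(\lambda)\ge(1-\eta)\CV(\lambda)\},\label{screen}
\end{align}
with an arbitrary choice if this set is empty.

\begin{theorem}\label{th:screen}
Fix $c>c_*$ and $0<\eta<\int(s-c_*s_+/c)_+^2\,d\mu(s)$. There are constants $a_0$ and $C$, depending only on $K$, $c$, $\beta$ and $\eta$, such that the screened procedure satisfies \eqref{rate} whenever
\[
a_0\sigma\le a<\infty,\qquad \frac{a^2r}{\sigma^2np}\to0,\qquad \frac{\log n}{np}\to0 .
\]
\end{theorem}

Neither the rule \eqref{screen} nor the admissible range of $\eta$ involves $\sigma$, $r$ or $p$. The second condition only asks that the claimed error per entry be $o(\sigma^2)$.

\section{Discussion}

A cross-validated nuclear norm penalty must be rescaled when the sample grows from a training set to the full data. Any fixed factor above $\sqrt{K/(K-1)}$ suffices under our conditions, and any smaller factor can destroy consistency. Averaging the loss over the entries supplies a valid factor automatically. By Theorem~\ref{th:sharp}(b), a factor closer to the threshold gives a smaller leading constant.

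Two cases remain unresolved here: the boundary value $c=c_*$, and unscreened cross-validation when \eqref{dense} fails. Both seem to require sharp upper bounds for fits at or below the edge. Our proofs also use uniform sampling, Gaussian noise and comparable dimensions.

\appendix

\section{Proof of Theorem \ref{th:sharp}}

By scaling, take $\sigma=1$ in all the proofs. In the lemmas, $T$ samples positions independently at a general rate $q$ with $nq/\log n\to\infty$. We write
\[
E=P_TG,\qquad N=mnq,\qquad \hD=\hat B(\lambda;T)-M,
\]
and statements about $\hD$ apply to every solution of \eqref{est}. A matrix $\Delta$ is \emph{feasible} if $\|M+\Delta\|_\infty\le a$.

Let $M=U\Sigma V^T$ be a compact singular value decomposition, of rank at most $r$. Put $\Pi^\perp\Delta=(I-UU^T)\Delta(I-VV^T)$, $\Pi=I-\Pi^\perp$ and $\psi(\Delta)=\|M+\Delta\|_*-\|M\|_*$. Since $\|M+\Pi^\perp\Delta\|_*=\|M\|_*+\|\Pi^\perp\Delta\|_*$ and $\Pi\Delta$ has rank at most $2r$,
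\begin{align}
\|\Delta\|_*-3\sqrt r\|\Delta\|_F\le\psi(\Delta)\le\|\Delta\|_* .\label{decomp}
\end{align}
Let $S_\lambda$ denote soft thresholding of singular values. It attains the minimum in
\[
h_\lambda(Z)=\min_B\Big\{\frac12\|Z-B\|_F^2+\lambda\|B\|_*\Big\}=\frac12\|Z\|_F^2-\frac12\|S_\lambda Z\|_F^2 .
\]
Both $Z\mapsto S_\lambda Z$ and $\nabla h_\lambda(Z)=Z-S_\lambda Z$ are $1$-Lipschitz in the Frobenius norm.

\begin{lemma}\label{lem:noise}
Let $D(t)=\min_\alpha\int\{(s-t)_+-\alpha s\}^2d\mu(s)$.
\begin{enumerate}
\item[(i)] $\|E\|\le\{1+o_P(1)\}\lambda_q$, $\EE\|E\|\le C\sqrt{nq}$, and $\|E\|_F^2=\{1+o_P(1)\}N$. The empirical law of the singular values of $E/\sqrt{nq}$ tends to $\mu$ in probability.
\item[(ii)] Uniformly in $t\in[0,2]$,
\[
\|P_{T^c}S_{t\sqrt{nq}}E\|_F^2\ge\{(1-q)D(t)-o_P(1)\}N .
\]
\item[(iii)] For $b\ge1$, uniformly in $t\in[0,2]$, the Frobenius distance from $S_{t\sqrt{nq}}E$ to $\{Z:\|Z\|_\infty\le b\}$ is at most $\{2e^{-(b-1)^2/4}+o_P(1)\}\sqrt N$.
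\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d_1$ and $d_2$ be the largest numbers of positions of $T$ in a row and in a column. By \citet[Theorem 3.1]{BvH}, for $0<\epsilon\le1/2$,
\[
\EE(\|E\|\mid T)\le(1+\epsilon)\Big\{\sqrt{d_1}+\sqrt{d_2}+5\sqrt{\log m/\log(1+\epsilon)}\Big\}.
\]
Chernoff's bound for $d_1,d_2$ and Gaussian concentration give the claims on $\|E\|$. The claim on $\|E\|_F$ follows from Chebyshev's inequality. The entries of $E/\sqrt q$ are independent and standardized, and they satisfy Lindeberg's condition at scale $\sqrt n$ because $nq\to\infty$. The Mar\v{c}enko--Pastur theorem therefore applies \citep[Theorem 3.10]{BS}.

Since $\|S_\lambda E-S_{\lambda'}E\|_F\le\sqrt m|\lambda-\lambda'|$, it suffices to prove (ii) and (iii) for fixed $t$.

(ii) We use the classical expansion of matrix powers into paths. Put $X=E/\sqrt{nq}$. Its entries are independent and symmetric, with $\EE X_e^2=1/n$ and $\EE|X_e|^j\le C_j/n$ for $j\ge2$. Let $A$ be the adjacency matrix of the complete bipartite graph on rows and columns, weighted by $X$. Let $W_\ell(u,v)$ be the sum, over self-avoiding paths $\gamma$ of length $\ell$ from $u$ to $v$, of the product $A_\gamma$ of the edge weights, and set $W_0=I$. Let $\kappa$ be diagonal, equal to $1$ on rows and to $\beta$ on columns. We claim that, for fixed $\ell\ge1$,
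\begin{align}
\|W_\ell A-W_{\ell+1}-W_{\ell-1}\kappa\|_F=o_P(\sqrt n).\label{rec}
\end{align}

Appending a step to a self-avoiding path either reaches a new vertex, closes a cycle, or reverses the last step. The first case gives $W_{\ell+1}$. The second gives products over $\ell+1$ distinct edges on $\ell+1$ vertices. Different edge sets are orthogonal and each occurs a bounded number of times, so this part has expected squared Frobenius norm $O(1)$. The third gives $\sum_\gamma A_\gamma\sum_{w\notin\gamma}A_{vw}^2$, where $\gamma$ runs from $u$ to $v$ and has length $\ell-1$. The inner sum is independent of $A_\gamma$, and has mean $\kappa_{vv}+o(1)$ and variance at most $3/(nq)$. Terms with different $\gamma$ are orthogonal by sign symmetry. Replacing the inner sum by $\kappa_{vv}$ thus costs $o(n)$ in expected squared norm. This proves \eqref{rec}.

For an odd polynomial $f$, let $f(X)$ be obtained by applying $f$ to the singular values. It is the upper right block of $f(A)$. Induction on the degree, using \eqref{rec} and $\|A\|=O_P(1)$, gives
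\[
\|f(X)-\alpha X-Z\|_F=o_P(\sqrt n),
\]
where $\alpha$ is a constant and $Z$ is a fixed linear combination of the upper right blocks of $W_3,W_5,\dots$. The entry $Z_e$ does not involve position $e$.

Let $\xi_e=1\{e\in T\}-q$. We show that
\begin{align}
\EE\Big(\sum_e\xi_eZ_e^2\Big)^2=O(n).\label{mask}
\end{align}
Expand $\EE Z_e^4$ over quadruples of paths. If their union has $j$ edges, it has at most $j-1$ vertices besides the endpoints of $e$, and the corresponding term is $O(n^{-j})$. Hence $\EE Z_e^4=O(1/n)$. For $e'\ne e$, write $Z_e=Z_e^0+X_{e'}Z_e^1$, where $Z_e^0$ and $Z_e^1$ involve neither $e$ nor $e'$. The same count gives $\EE(Z_e^1)^4=O(1/n)$, because after $e'$ is deleted, each remaining piece of a path joins two distinct fixed vertices. Decompose $Z_{e'}$ in the same way. Integrating over the positions $e$ and $e'$ gives
\[
\EE(\xi_e\xi_{e'}Z_e^2Z_{e'}^2)=(1-q)^2n^{-2}\,\EE(Z_e^1Z_{e'}^1)^2=O(n^{-3}).
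\]
Summing over $e$ and $e'$ proves \eqref{mask}.

Thus $\|P_{T^c}Z\|_F^2=(1-q)\|Z\|_F^2+o_P(n)$. Since $P_{T^c}X=0$, part (i) yields
\[
\frac1m\|P_{T^c}f(X)\|_F^2=(1-q)\int\{f(s)-\alpha s\}^2d\mu(s)+o_P(1).
\]
To finish, approximate $(s-t)_+$ uniformly on $[0,3]$ by odd polynomials.

(iii) Condition on $T$. Each entry $z$ of $S_\lambda E$ is a $1$-Lipschitz function of $G$. It is symmetric, as one sees by changing the sign of its row. Hence $\EP(z>1)\le1/2$, and the Gaussian isoperimetric inequality gives
\[
\EP(|z|>1+x)\le\EP(|z|>1)e^{-x^2/2}\le e^{-x^2/2}\,\EE z^2,\qquad x\ge0 .
\]
Integration gives $\EE(|z|-b)_+^2\le2e^{-(b-1)^2/2}\EE z^2$. Now sum over the entries and use $\|S_\lambda E\|_F\le\|E\|_F$. The distance in question is also $1$-Lipschitz in $G$, so it differs from its conditional mean by $O_P(1)$.
\end{proof}

\begin{lemma}\label{lem:below}
Fix $\epsilon,\bar q\in(0,1)$, and let $q\le\bar q$ and $r=o(n)$. There are $a_0,\delta>0$, depending only on $\epsilon,\bar q,\beta$, such that the following holds with high probability when $a_0\le a\le\infty$. Simultaneously for all $M$ of rank at most $r$ with $\|M\|_\infty\le a/2$, and all $0<\lambda\le(1-\epsilon)\lambda_q$,
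\[
\|P_{T^c}\hD\|_F^2\ge\delta N .
\]
\end{lemma}

\begin{proof}
All events below depend only on $(T,E)$. Let $\zeta\in(0,1)$ be a small constant to be chosen. By Lemma~\ref{lem:noise}(iii), for $a_0$ large, truncating the entries of $S_\lambda E$ at $\pm a/2$ changes it by at most $\zeta\sqrt N$ in Frobenius norm, for all $\lambda\le2\sqrt{nq}$. The truncated matrix is feasible. Define
\begin{align*}
J(\Delta)&=\tfrac12\|E-P_T\Delta\|_F^2+\lambda\|\Delta\|_*\\
&=\tfrac12\|E-\Delta\|_F^2+\lambda\|\Delta\|_*-\tfrac12\|P_{T^c}\Delta\|_F^2 .
\end{align*}
Compare $\hD$ with the truncation of $S_\lambda E$. By \eqref{decomp} and $\lambda\sqrt m\le2\sqrt N$,
\begin{align}
J(\hD)\le h_\lambda(E)-\tfrac12\|P_{T^c}S_\lambda E\|_F^2+C\zeta N+3\lambda\sqrt r\|\hD\|_F .\label{basic}
\end{align}
Suppose that $\|P_{T^c}\hD\|_F^2<\delta N$, where $\delta\le1$. Since $\lambda\sqrt r=o(\sqrt N)$, \eqref{basic} gives $\|\hD\|_F\le C\sqrt N$, so its last term is $o(N)$. Write $\lambda=t\sqrt{nq}$. We derive a contradiction in two ranges of $t$.

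\textit{Case (i): $t\le t_0$, for a small constant $t_0$.} We first show that the nuclear norm of $E$ can be lowered by changing entries outside $T$. As $u\downarrow0$,
\[
\frac{D(u)}{u^2}=\min_\alpha\int\{\min(s/u,1)-\alpha s\}^2d\mu\to\min_\alpha\int(1-\alpha s)^2d\mu>0,
\]
while $\mu[0,u]\to0$. Fix $u\in(0,1)$ with $(1-\bar q)D(u)/u^2>\mu[0,u]$. Set $\tau=u\sqrt{nq}$ and $W=P_{T^c}S_\tau E=-P_{T^c}\nabla h_\tau(E)$. Since the gradient is $1$-Lipschitz, $h_\tau(E+W)\le h_\tau(E)-\|W\|_F^2/2$. For every $Z$,
\[
\|Z\|_*\le\frac{h_\tau(Z)}\tau+\frac{m\tau}2\le\|Z\|_*+\frac\tau2\#\{j\le m:s_j(Z)<\tau\}.
\]
By Lemma~\ref{lem:noise}, there is therefore a constant $\gamma>0$, depending only on $\bar q$ and $\beta$, such that with high probability
\begin{align}
\|E+W\|_*\le\|E\|_*-\gamma\sqrt{mN}.\label{drop}
\end{align}

Let $W'$ be the truncation of $W$. The matrix $P_T\hD+W'$ is feasible and has the same training loss as $\hD$. Thus $\psi(\hD)\le\psi(P_T\hD+W')$. Using \eqref{decomp}, \eqref{drop} and $\|\cdot\|_*\le\sqrt m\|\cdot\|_F$, we get
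\[
\gamma\le2\|E-P_T\hD\|_F/\sqrt N+\sqrt\delta+\zeta+o(1).
\]
On the other hand, $h_\lambda(E)\le\lambda\|E\|_*\le2t_0N$, so \eqref{basic} gives $\|E-P_T\hD\|_F^2\le C(t_0+\zeta)N$. These two bounds are incompatible once $t_0$, $\delta$ and $\zeta$ are small enough. Fix such a $t_0$.

\textit{Case (ii): $t>t_0$.} For large $n$ we have $t\le t_1:=(1-\epsilon/2)s_+$. The second expression for $J$ gives $J(\hD)\ge h_\lambda(E)-\delta N/2$. By \eqref{basic} and Lemma~\ref{lem:noise}(ii),
\[
(1-\bar q)D(t)\le\delta+C\zeta+o_P(1).
\]
The function $D$ is continuous. It is positive on $[t_0,t_1]$, because $(s-t)_+$ is not proportional to $s$ on $[s_-,s_+]$. Decreasing $\delta$ and $\zeta$ gives a contradiction.
\end{proof}

For the rest of this section, $M$ is as in Theorem~\ref{th:sharp}. The identities $U=MV\Sigma^{-1}$ and $V=M^TU\Sigma^{-1}$ show that the entries of $U$ and $V$ are $O(n^{-1/2})$. We use two facts about a set $S$ that samples positions independently at a fixed rate $q_S>0$. Both hold with high probability.

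First, for such $U$ and $V$, \citet[Theorem 4.1]{CR} give $\|\Pi P_S\Pi-q_S\Pi\|=O(\sqrt{\log n/n})$ as operators on matrices. Hence $\|\Pi\Delta\|_F\le C\|P_S\Pi\Delta\|_F$, and so
\begin{align}
\|\Delta\|_*\le C(\|P_S\Delta\|_F+\|\Pi^\perp\Delta\|_*)\quad\text{for all }\Delta.\label{tangent}
\end{align}
Second, the centered indicator matrix of $S$ has independent bounded entries, so its spectral norm is at most $C\sqrt n$. Therefore
\begin{align}
\|(P_S-q_S)xy^T\|\le C\sqrt n\,\|x\|_\infty\|y\|_\infty\quad\text{for all }x,y.\label{hadamard}
\end{align}

\begin{lemma}\label{lem:linear}
Fix $q\in(0,1)$ and $\epsilon>0$, and let $2L\le a\le\infty$. Let $S$ be as above, possibly dependent on $T$. Uniformly in $(1+\epsilon)\lambda_q\le\lambda\le n^{0.6}$,
\begin{align*}
\|P_S\hD\|_F^2&=\frac{q_Sr}{q^2}\{q(m+n)+\lambda^2\}+o_P(\lambda^2),\\
\psi(\hD)&\le-r\lambda/q+o_P(\lambda).
\end{align*}
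\end{lemma}

\begin{proof}
Put $\Delta_1=(\Pi E-\lambda UV^T)/q$, so that $\|\Delta_1\|_*\le C\lambda$. We have $\Pi E=U(E^TU)^T+\{(I-UU^T)EV\}V^T$. Given $T$, the entries of $E^TU$ and $(I-UU^T)EV$ are centered Gaussians of variance at most one. So, with high probability, $\Delta_1$ is a sum of $3r$ matrices $xy^T$ with
\[
\|x\|_\infty\|y\|_\infty\le C\big(\sqrt{\log n/n}+\lambda/n\big).
\]
It follows that $\Delta_1$ is feasible. By \eqref{hadamard}, both $(P_S-q_S)\Delta_1$ and $H=(P_T-q)\Delta_1$ have spectral norm $o(\lambda)$.

The subgradient inequality for the nuclear norm gives
\begin{align}
\psi(\Delta)\ge\ip{UV^T}\Delta+\|\Pi^\perp\Delta\|_*\quad\text{for all }\Delta.\label{subgrad}
\end{align}
For an upper bound at $\Delta_1$, let $A_1=(I-UU^T/2)\Delta_1V\Sigma^{-1/2}$ and $A_2=(I-VV^T/2)\Delta_1^TU\Sigma^{-1/2}$. Since $\Pi\Delta_1=\Delta_1$,
\[
M+\Delta_1=(U\Sigma^{1/2}+A_1)(V\Sigma^{1/2}+A_2)^T-A_1A_2^T .
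\]
Applying $\|FF'^T\|_*\le(\|F\|_F^2+\|F'\|_F^2)/2$ to both products gives
\begin{align}
\psi(\Delta_1)\le\ip{UV^T}{\Delta_1}+2\|\Delta_1\|_F^2/s_r(M)=\ip{UV^T}{\Delta_1}+o(\lambda).\label{smooth}
\end{align}

Let $\Gamma=\hD-\Delta_1$. Compare the objective at $\hD$ and at $\Delta_1$, using \eqref{subgrad}, \eqref{smooth} and $E-P_T\Delta_1-\lambda UV^T=\Pi^\perp E-H$. This yields
\[
\tfrac12\|P_T\Gamma\|_F^2+(\lambda-\|E\|)\|\Pi^\perp\Gamma\|_*\le\|H\|\,\|\Gamma\|_*+o(\lambda^2).
\]
By Lemma~\ref{lem:noise}(i), $\lambda-\|E\|\ge\lambda/C$. Together with \eqref{tangent} for $T$, this implies $\|\Gamma\|_*=o(\lambda)$.

It remains to evaluate $\Delta_1$. We have $\ip{UV^T}E=O_P(1)$. Also $\|\Pi E\|_F^2$ has mean $qr(m+n-r)$ and variance $O(n)$, being a quadratic form in independent centered variables with bounded fourth moments, given by a projection of rank $O(n)$. Hence
\[
q^2\|\Delta_1\|_F^2=qr(m+n)+r\lambda^2+o_P(\lambda^2),\qquad \ip{UV^T}{\Delta_1}=-r\lambda/q+O_P(1).
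\]
Finally, $\|P_S\Delta_1\|_F^2-q_S\|\Delta_1\|_F^2=\ip{(P_S-q_S)\Delta_1}{\Delta_1}=o(\lambda^2)$, and $\psi(\hD)\le\psi(\Delta_1)+\|\Gamma\|_*$.
\end{proof}

We now prove the theorem, with $q=p(K-1)/K$. Put $\Delta_k(\lambda)=\hat B(\lambda;T_k)-M$ and
\begin{align}
F(\lambda)=\CV(\lambda)-\|P_\Omega G\|_F^2=\sum_k\big\{\|P_{\Omega_k}\Delta_k\|_F^2-2\ip G{P_{\Omega_k}\Delta_k}\big\}.\label{F}
\end{align}
Given the folds and the data in $T_k$, the $k$th inner product is a centered Gaussian with variance $\|P_{\Omega_k}\Delta_k\|_F^2$. Since $\log|\Lambda|=o(n)$, with high probability its absolute value is at most $o(\sqrt n)\|P_{\Omega_k}\Delta_k\|_F$ for all $k$ and all $\lambda\in\Lambda$. Fix $\epsilon\in(0,1)$.

\textit{Upper bound on $\hl$.} By Lemma~\ref{lem:linear} with $S=\Omega_k$, uniformly on $\Lambda\cap[(1+\epsilon)\lambda_q,n^{0.6}]$,
\begin{align}
F(\lambda)=\frac{pr}{q^2}\{q(m+n)+\lambda^2\}+o_P(\lambda^2).\label{curve}
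\end{align}
For larger $\lambda$, write
\[
\frac pK\ip{UV^T}\Delta=\ip{UV^T}{P_{\Omega_k}\Delta}-\ip{(P_{\Omega_k}-p/K)UV^T}\Delta .
\]
By \eqref{hadamard}, the last term is at most $Cn^{-1/2}\|\Delta\|_*$ in absolute value. So \eqref{tangent} and \eqref{subgrad} give $\psi(\Delta)\ge-C\|P_{\Omega_k}\Delta\|_F$ for every $\Delta$. The nuclear norm of a solution of \eqref{est} is nonincreasing in $\lambda$. Lemma~\ref{lem:linear} at $n^{0.6}$ therefore shows that $\|P_{\Omega_k}\Delta_k(\lambda)\|_F\ge n^{0.6}/C$ for all $\lambda>n^{0.6}$. Thus $F(\lambda)\ge n^{1.2}/C$ on that part of the grid.

The grid contains a point of $[(1+\epsilon)\lambda_q,(1+2\epsilon)\lambda_q]$. Comparing with this point, we conclude that, with high probability, $F(\hl)\le Cn$ and $\hl\le(1+3\epsilon)\lambda_q$. This step is valid for every $a\ge2L$.

\textit{Lower bound on $\hl$.} Let $a=\infty$, and choose integers $j=j_n$ with $1+\log|\Lambda|=o(j)$ and $j=o(n)$. Apply Lemma~\ref{lem:below} with rank bound $r+j$. We claim that, for $\lambda\le(1-\epsilon)\lambda_q$,
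\begin{align}
\sum_{e\notin T_k}\min\{\Delta_k(\lambda)_e^2,\ \delta N/j\}\ge\delta N .\label{cap}
\end{align}
This is clear if at least $j$ entries reach the cap. Otherwise, replace $M$ by $\hat B(\lambda;T_k)$ at the entries that do. The training data are unchanged and the rank increases by less than $j$. Since Lemma~\ref{lem:below} holds simultaneously for all such matrices, it gives \eqref{cap}.

Given $T_k$ and its data, $\Omega_k$ samples $T_k^c$ independently at rate
\begin{align}
\omega=p/\{K(1-q)\}\in[p/K,\,p].\label{omega}
\end{align}
By \eqref{cap} and Chernoff's bound, $\|P_{\Omega_k}\Delta_k\|_F^2\ge\omega\delta N/2$ except with conditional probability $e^{-\omega j/8}$. A union bound gives $F(\lambda)\ge n^2/C$ for all grid points $\lambda\le(1-\epsilon)\lambda_q$. So $\hl>(1-\epsilon)\lambda_q$ with high probability, and $\hl/\lambda_q\to1$.

\textit{The refit.} If $c>c_*$, then $c\hl/\lambda_p\to c/c_*>1$. Part (b) follows from Lemma~\ref{lem:linear} with $T=\Omega$ and $q_S=1$. If $c<c_*$, choose $\epsilon$ with $c(1+3\epsilon)\le(1-\epsilon)c_*$. Then $c\hl\le(1-\epsilon)\lambda_p$ with high probability, and Lemma~\ref{lem:below} with $T=\Omega$ gives part (a). This uses only the upper bound on $\hl$, so it also covers large finite $a$. \qed

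\section{Proof of Theorem \ref{th:rate}}\label{app:rate}

It suffices to consider an arbitrary sequence $M\in\mathcal M(r,a)$, with $1\le a<\infty$. Let $Q(\Delta)=\|P_T\Delta\|_F^2-q\|\Delta\|_F^2$. The next lemma is a two-sided form of the restricted strong convexity bounds of \citet{NW} and \citet{K14}, proved by their method.

\begin{lemma}\label{lem:rsc}
Fix $\theta\in(0,1)$. With high probability, all $\Delta$ with $\|\Delta\|_\infty\le2a$ satisfy
\[
|Q(\Delta)|\le\theta q\|\Delta\|_F^2+Ca\sqrt{nq}\,\|\Delta\|_*+a^2n .
\]
\end{lemma}

\begin{proof}
Put $w(\Delta)=q\|\Delta\|_F^2+C_1a\sqrt{nq}\|\Delta\|_*$. Let $Z_u$ be the supremum of $|Q(\Delta)|$ over $\|\Delta\|_\infty\le2a$ and $w(\Delta)\le u$. Symmetrization, the contraction principle, and comparison of random signs with Gaussians give
\[
\EE Z_u\le Ca\,\EE\|E\|\,\frac{u}{C_1a\sqrt{nq}}\le\frac{\theta u}8
\]
for $C_1$ large. Each $Q(\Delta)$ in the supremum is a sum of independent centered terms bounded by $4a^2$, with total variance at most $4a^2u$. By Talagrand's inequality in the form of \citet[Theorem 4]{Mas},
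\[
\EP\big(Z_u>2\EE Z_u+Ca\sqrt{ux}+Ca^2x\big)\le e^{-x}.
\]
Thus $Z_u\le\theta u/2$ except with probability $e^{-u/(Ca^2)}$. Take a union bound over $u=2^ja^2n$, $j\ge0$. Every $\Delta$ satisfies $w(\Delta)\le u\le2w(\Delta)+a^2n$ for one of these $u$.
\end{proof}

If the signal is weak, cross-validation may select a penalty far above the edge. To handle this case we compare all fits with a common deterministic path. Let $\Delta^t$ minimize $\|\Delta\|_F^2/2+t\psi(\Delta)$ over feasible $\Delta$, and put $b(t)=\|\Delta^t\|_F$. Comparison with $\Delta=0$ and \eqref{decomp} give
\begin{align}
\|\Delta^t\|_*\le3\sqrt r\,b(t),\qquad b(t)\le6t\sqrt r .\label{bias}
\end{align}
Monotonicity of subgradients gives $\ip{\Delta^t/t-\Delta^{t'}/t'}{\Delta^t-\Delta^{t'}}\le0$. By the Cauchy--Schwarz inequality, $\{b(t)/t-b(t')/t'\}\{b(t)-b(t')\}\le0$, so
\begin{align}
b(t)\le b(t')\le(t'/t)\,b(t)\qquad\text{for }0<t\le t'.\label{mono}
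\end{align}

\begin{lemma}\label{lem:above}
Fix $\epsilon>0$, and let $\rho_q=a^2rn/q$. With high probability, for all $\lambda\ge(1+\epsilon)\lambda_q$,
\[
\|\hD\|_F\le2b(\lambda/q)+C\sqrt{\rho_q},\qquad b(\lambda/q)\le2\|\hD\|_F+C\sqrt{\rho_q}.
\]
If $q\le1-1/K$, then also $\|\hD\|_F^2\le C(\|P_{T^c}\hD\|_F^2+\rho_q)$.
\end{lemma}

\begin{proof}
Comparison with $\Delta=0$ and \eqref{decomp} give
\begin{align}
\tfrac12\|P_T\hD\|_F^2+(\lambda-\|E\|)\|\hD\|_*\le3\lambda\sqrt r\|\hD\|_F .\label{cone}
\end{align}
So $\|\hD\|_*\le C\sqrt r\|\hD\|_F$ by Lemma~\ref{lem:noise}(i). Put $\Delta_0=\Delta^{\lambda/q}$, $\Gamma=\hD-\Delta_0$ and $v=\|\hD\|_F+\|\Delta_0\|_F$. Adding the first-order optimality inequalities for $\hD$ and $\Delta_0$ yields
\[
q\|\Gamma\|_F^2\le\ip E\Gamma-\ip{(P_T-q)\hD}\Gamma=\ip E\Gamma-\tfrac12\{Q(\hD)+Q(\Gamma)-Q(\Delta_0)\}.
\]
The three matrices $\hD$, $\Gamma$ and $\Delta_0$ have entries bounded by $2a$ and nuclear norms bounded by $C\sqrt r\,v$. By Lemma~\ref{lem:rsc},
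\[
\|\Gamma\|_F^2\le\theta v^2+C\sqrt{\rho_q}\,v+C\rho_q\le2\theta v^2+C\rho_q .
\]
With $\theta=1/(32K)$ we obtain $\|\Gamma\|_F\le v/4+C\sqrt{\rho_q}$, which implies the first two claims. The last follows from $\|P_{T^c}\hD\|_F^2=(1-q)\|\hD\|_F^2-Q(\hD)$ and $|Q(\hD)|\le2\theta\|\hD\|_F^2+C\rho_q$.
\end{proof}

Return to $q=p(K-1)/K$, and put
\[
\rho=a^2rn/p,\qquad R(\lambda)=\sum_k\|P_{T_k^c}\Delta_k(\lambda)\|_F^2 .
\]
Condition \eqref{dense} implies $r=o(n)$ and $nq/\log n\to\infty$, so the lemmas apply.

Given $T_k$ and its data, the $k$th term of \eqref{F} is a sum over $e\notin T_k$ of the independent variables $1\{e\in\Omega_k\}(\Delta_{k,e}^2-2G_e\Delta_{k,e})$. With $\omega$ as in \eqref{omega}, each has mean $\omega\Delta_{k,e}^2$, and its absolute moment of order $j\ge2$ is at most $j!\,\omega\Delta_{k,e}^2(Ca^2)^{j-1}$. Apply Bernstein's inequality with failure probability $2e^{-n}$, and take a union bound. With high probability,
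\begin{align}
|F(\lambda)-\omega R(\lambda)|\le\omega R(\lambda)/2+Ca^2n\qquad\text{for all }\lambda\in\Lambda.\label{valid}
\end{align}
Pick $\lambda^\circ\in\Lambda\cap[2\lambda_q,4\lambda_q]$. Lemma~\ref{lem:above} and \eqref{bias} give $R(\lambda^\circ)\le C\rho$. Since $F(\hl)\le F(\lambda^\circ)$, \eqref{valid} implies
\begin{align}
R(\hl)\le C\rho.\label{R}
\end{align}
Choose $\epsilon>0$ with $c(1-\epsilon)\ge(1+\epsilon)c_*$. By \eqref{dense}, $\rho=o(N)$. So \eqref{R} and Lemma~\ref{lem:below}, with $\bar q=1-1/K$, exclude $\hl\le(1-\epsilon)\lambda_q$. Thus, with high probability,
\begin{align}
c\hl\ge(1+\epsilon)\lambda_p.\label{edge}
\end{align}

Lemma~\ref{lem:above} now applies to the refit and gives
\[
\|\hat M-M\|_F\le2b(c\hl/p)+C\sqrt\rho .
\]
If $\hl\le2\lambda_q$, then $b(c\hl/p)\le C\sqrt\rho$ by \eqref{bias}. If $\hl>2\lambda_q$, then \eqref{mono}, Lemma~\ref{lem:above} for $T_1$, and \eqref{R} give
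\[
b(c\hl/p)\le c\,b(\hl/q)\le C\{R(\hl)+\rho\}^{1/2}\le C\sqrt\rho .
\]
This proves \eqref{rate}. \qed

\section{Proof of Theorem \ref{th:screen}}

Inequalities \eqref{basic} and \eqref{valid}, the bound $R(\lambda^\circ)\le C\rho$, and the last paragraph of Appendix~\ref{app:rate} remain valid under the present assumptions. It is therefore enough to establish \eqref{R} and \eqref{edge} for the screened choice. Note that $a^2rn=o(mnp)$.

By \eqref{cone}, $\|P_{T_k}\Delta_k(\lambda^\circ)\|_F^2\le C\lambda^\circ\sqrt{r\rho}=o(N)$. Hence $\Trn(\lambda^\circ)=\{1+o_P(1)\}mnp$. By \eqref{valid}, the same is true of $\CV(\lambda^\circ)$. So $\lambda^\circ\in\Lambda_\eta$ with high probability, and \eqref{R} follows as before.

By the condition on $\eta$, we can fix $t\in(c_*s_+/c,\,s_+)$ and $\eta'$ with
\[
\eta<\eta'<\int(s-t)_+^2\,d\mu(s).
\]
Let $\lambda\le t\sqrt{nq}$. Since $\|\hD\|_F\le2a\sqrt{mn}$, the last term of \eqref{basic} is at most $CNa\sqrt{r/(mq)}=o(N)$. On each training set, \eqref{basic} therefore gives
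\[
\|E-P_T\hD\|_F^2\le\|E\|_F^2-\|S_{t\sqrt{nq}}E\|_F^2+C\zeta N+o(N).
\]
Take $\zeta$ small, which determines $a_0$. By Lemma~\ref{lem:noise}(i), the right side is at most $(1-\eta')N$ with high probability. Thus $\Trn(\lambda)\le(1-\eta')mnp$. Meanwhile, \eqref{valid} gives $\CV(\lambda)\ge\{1-o_P(1)\}mnp$ uniformly on $\Lambda$. Hence no such $\lambda$ belongs to $\Lambda_\eta$.

We conclude that $c\hl>(ct/c_*)\sqrt{np}$. Since $ct/c_*>s_+$ and $\lambda_p/\sqrt{np}\to s_+$, this is \eqref{edge} for a fixed $\epsilon>0$. \qed

\end{document}
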